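\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bnu}{\boldsymbol{\nu}}

\allowdisplaybreaks[1]

\begin{document}

\title{Values of character sums for finite special unitary\\ and special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
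\maketitle

\begin{abstract}
Fulman and Guralnick evaluated the sum of all irreducible characters of $\GL(n,\FF_q)$ at an arbitrary element, and Thiem and Vinroot did the same for $\U(n,\FF_{q^2})$ when $q$ is odd. We evaluate this sum for every $n$ and $q$, in every group between $\SU(n,\FF_{q^2})$ and $\U(n,\FF_{q^2})$ or between $\SL(n,\FF_q)$ and $\GL(n,\FF_q)$, and in all of their central quotients. For a subgroup of index $h$ with $\gcd(n,h)\leq 2$ the answer is a closed product. This includes the unitary groups in characteristic two. Whenever $\gcd(n,h)\geq 3$ the sum takes a negative value, so its probabilistic interpretation does not extend. We also show that evaluating the sum for the special unitary groups is NP-hard.
\end{abstract}

\section{Introduction}

{\renewcommand{\thefootnote}{}\footnotetext{MSC 2020: 20C33 (05E05)}\footnotetext{Keywords: finite special unitary group, character sums, set partitions, Hall-Littlewood functions}}

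The column sums of a character table sometimes count solutions of an equation in the group. For $\GL(n,\FF_q)$, by Gow \cite{Gow} and Klyachko \cite{Kl}, and for $\U(n,\FF_{q^2})$, by Thiem and Vinroot \cite{TV05}, the sum of the irreducible characters at $g$ is the number of elements $u$ with $u\,{}^tu^{-1}=g$. Fulman and Guralnick \cite{FG} found a product formula for this number in the general linear group. Thiem and Vinroot \cite{TV} obtained the unitary version from a Deligne-Lusztig model, under the hypothesis that $q$ is odd.

This paper removes the hypothesis on $q$, and replaces the group by an arbitrary subgroup $H$ containing the matrices of determinant one. Central quotients are covered as well, and so are the simple groups $\mathrm{PSU}(n,\FF_{q^2})$ and $\mathrm{PSL}(n,\FF_q)$. The second extension changes the nature of the problem. The character sum of $H$ can be negative, so in general there is no equation whose solutions it counts. We express it instead as a sum over the ways of dividing the eigenvalues of $g$ into blocks with product $1$. For the full unitary and linear groups only the blocks $\{1\}$ and $\{a,a^{-1}\}$ have nonzero weight, which explains why the earlier formulas are products.

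Our starting point is the character theory of Green \cite{Gr}, Lusztig and Srinivasan \cite{LS}, and Kawanaka \cite{Ka85}. We pass to $H$ by Clifford theory, as Lehrer did \cite{Le}, and do not need the values of the individual characters of $H$ (for these, see \cite{Bo}). The idea of summing characters of $\GL(n,\FF_q)$ by M\"obius inversion in Hanlon's lattices of invariant set partitions \cite{Ha} is taken from Hausel, Letellier and Rodriguez-Villegas \cite{HLV}, who apply it to generic eigenvalues. At the identity, bounds for the character sums of the simple groups are given by Spiga and Zalesski \cite{SZ}, and generating functions for real character degree sums by Fulman and Vinroot \cite{FV}. We do not know of an earlier evaluation for $\SU(n,\FF_{q^2})$ or $\SL(n,\FF_q)$ with $n$ and $q$ arbitrary. The special case of $\U(n,\FF_{q^2})$ with $q$ even should also be accessible from \cite{FG} through the correspondence of twisted classes in \cite{GV}, but we do not take that route.

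The paper is arranged in the following way. Section \ref{symmetric} collects the symmetric function identities we need and constructs the integers from which the weights of blocks are built. Section \ref{groups} describes the groups, their classes and their characters.

Section \ref{charsums} contains the main results. Theorem \ref{main} evaluates
$$\sum_{\chi\in\Irr(H)}\chi(g)$$
for all $n$, $q$, $H$ and $g$. If $h$ is the index of $H$ and
$$\gcd(n,h)\leq 2,$$
then Theorem \ref{product} turns this into a closed product, which for $h=1$ and $q$ odd is the formula of \cite{TV}. In Section \ref{probs} we prove that the character sum is nonnegative exactly when $\gcd(n,h)\leq 2$, and that, unless $\mathrm{P}=\mathrm{NP}$, no formula for all special unitary groups can be evaluated in polynomial time. Groups of other Lie types are not treated here.

\section{Partitions and symmetric functions}\label{symmetric}

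In this section we fix notation, quote several identities, and introduce the combinatorial coefficients of the main theorem.

\subsection{Partitions}

Let $\cP$ be the set of all partitions. For $\lambda\in\cP$, let $m_i(\lambda)$ be the multiplicity of the part $i$, let $o(\lambda)$ be the number of odd parts, and let $n(\lambda)=\sum_j(j-1)\lambda_j$. Let $\cP^{+}$ be the set of partitions in which each even part has even multiplicity, and $\cP^-$ the set in which each odd part has even multiplicity. By \cite[Lemma 2.1]{TV},
\begin{equation}\label{parity}
n(\lambda)+(|\lambda|-o(\lambda))/2\equiv\lfloor|\lambda|/2\rfloor \pmod 2\qquad\text{for }\lambda\in\cP^+\cup\cP^-.
\end{equation}

Let $\omega^\lambda$ be the character of the symmetric group corresponding to the Schur function $s_\lambda$. We put $\omega^\lambda(w)=0$ if $w$ permutes a set whose size is not $|\lambda|$. The number of odd columns of $\lambda$ is $|\lambda|-2(\lambda_2+\lambda_4+\cdots)$, and $n(\lambda)\equiv\lambda_2+\lambda_4+\cdots \pmod 2$. So Littlewood's identity \cite[I.5, Examples]{Mac} gives
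\begin{equation}\label{littlewood}
\sum_{\lambda\in\cP}z^{n(\lambda)}s_\lambda(x)=\prod_i\frac1{1-x_i}\prod_{i<j}\frac1{1-zx_ix_j}\qquad\text{for }z=\pm1.
\end{equation}

\subsection{Hall-Littlewood symmetric functions}

Let $P_\lambda(x;t)$ be the Hall-Littlewood function and $p_\rho$ the power sum. The \emph{Green polynomials} $\cG^\nu_\rho$ are defined \cite[III.7]{Mac} by
\begin{equation}\label{green}
p_\rho(x)=\sum_\nu\cG^\nu_\rho(1/t)\,t^{n(\nu)}P_\nu(x;t).
\end{equation}
For $\sigma=\pm1$, let
$$c_\lambda(t)=\prod_i\prod_{\substack{j\leq m_i(\lambda)\\ j\text{ odd}}}(1-t^j),\qquad b^\sigma_\lambda(t)=\prod_i\prod_{j=1}^{m_i(\lambda)}\bigl(1-\sigma(\sigma t)^j\bigr).$$
Up to scaling the variables, (\ref{HLa}) below is \cite[Theorem 2.8]{FG}, (\ref{HLb}) and (\ref{HLe}) are due to Kawanaka \cite{Ka91,Ka99}, and (\ref{HLc}) and (\ref{HLd}) are in \cite[III.5, Example 3, and III.4]{Mac}. See also \cite{Wa}.

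\begin{theorem}[Fulman--Guralnick, Kawanaka, Macdonald]
\begin{align}
\sum_{\lambda\in\cP^+}t^{-(|\lambda|+o(\lambda))/2}c_\lambda(t)P_\lambda(x;t)&=\prod_i\frac{1+x_i/t}{1+x_i}\prod_{i\leq j}\frac{1-x_ix_j}{1-x_ix_j/t},\label{HLa}\\
\sum_{\lambda\in\cP^-}t^{-(|\lambda|-o(\lambda))/2}c_\lambda(t)P_\lambda(x;t)&=\prod_{i\leq j}\frac{1-x_ix_j}{1-x_ix_j/t},\label{HLb}\\
\sum_{\lambda\in\cP^+\cap\cP^-}t^{-|\lambda|/2}c_\lambda(t)P_\lambda(x;t)&=\prod_{i<j}\frac{1-x_ix_j}{1-x_ix_j/t},\label{HLc}\\
\sum_{\lambda\in\cP}t^{-|\lambda|}b^{+1}_\lambda(t)P_\lambda(x;t)P_\lambda(y;t)&=\prod_{i,j}\frac{1-x_iy_j}{1-x_iy_j/t},\label{HLd}\\
\sum_{\lambda\in\cP}t^{-|\lambda|}b^{-1}_\lambda(t)P_\lambda(x;t^2)&=\prod_i\frac{1-x_i}{1-x_i/t}\prod_{i<j}\frac{1-x_ix_j}{1-x_ix_j/t^2}.\label{HLe}
\end{align}
\end{theorem}

\subsection{Colored permutations}

Fix $d\geq1$, and let $w$ be a permutation of a nonempty finite set $I$. A \emph{$d$-coloring} of $w$ is a function $c:I\to\ZZ/d\ZZ$ such that $c(w(i))-c(i)$ does not depend on $i$. This constant is the \emph{shift} of $c$. The coloring is \emph{balanced} if its $d$ fibers all have the same size. If the shift has order $f$, then $w^f$ preserves each fiber, and for $z=\pm1$ we define
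\begin{equation}\label{Adef}
A_d(w,c;z)=\sum_{\lambda\in\cP}z^{n(\lambda)}\prod_{j=0}^{d/f-1}\omega^\lambda\bigl(w^f|_{c^{-1}(j)}\bigr).
\end{equation}
The product has one factor for each orbit of the shift on the colors. Thus $A_d$ vanishes unless $c$ is balanced, and it is unchanged if we relabel $I$, add a constant to $c$, or multiply $c$ by a unit.

Let $\Pi(w)$ be the set of set partitions of $I$ whose blocks are permuted by $w$. For a block $B$ of $\pi\in\Pi(w)$, let $e(B)$ be the number of blocks in its orbit, and let $w_B=w^{e(B)}|_B$. Write $\pi/w$ for a set of representatives of the orbits of blocks. Define integers $C_d(w,c;z)$ by the recursion
\begin{equation}\label{Cdef}
A_d(w,c;z)=\sum_{\pi\in\Pi(w)}\prod_{B\in\pi/w}C_d\bigl(w_B,c|_B;z^{e(B)}\bigr).
\end{equation}
By induction on $|I|$, the function $C_d$ has the vanishing and invariance properties just listed for $A_d$, and the choice of representatives is immaterial. Hanlon's computation of the M\"obius function of $\Pi(w)$ \cite{Ha} solves the recursion:
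\begin{equation}\label{Cexplicit}
C_d(w,c;z)=\sum_{e,r\geq1}\mu(e)(-e)^{r-1}(r-1)!\sum_\pi\prod_{B\in\pi/w}A_d(w_B,c|_B;z^e).
\end{equation}
Here $\mu$ is the classical M\"obius function, and $\pi$ runs over the elements of $\Pi(w)$ whose blocks form $r$ orbits, all of length $e$.

Let $\mathcal{S}_d$ be the set of odd positive integers all of whose prime factors divide $d$.

\begin{lemma}\label{cumulants}\hfill
\begin{enumerate}
\item[(a)] $C_1(w,c;z)$ equals $1$ if $|I|=1$, equals $z\,\sgn(w)$ if $|I|=2$, and is $0$ otherwise.
\item[(b)] $C_2(w,c;1)$ equals $1$ if $|I|=2$ and $c$ is balanced, and is $0$ otherwise.
\item[(c)] Let $w$ be a cycle of length $dm$. Then $c$ is balanced if and only if its shift is a unit. Suppose this holds, and that $z=1$ if $d$ is even. Then
$$C_d(w,c;z)=\begin{cases}1&\text{if }m\in\mathcal{S}_d,\\ -z&\text{if $d$ is odd and }m/2\in\mathcal{S}_d,\\ 0&\text{otherwise.}\end{cases}$$
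\end{enumerate}
\end{lemma}
\begin{proof} In each case we check that the stated values satisfy (\ref{Cdef}).

(a) The right side of (\ref{littlewood}) is $\sum_{j,k}z^kh_j\,h_k[e_2]$. The character with characteristic $h_j\,h_k[e_2]$ is induced from the stabilizer of a partition into $j$ singletons and $k$ pairs. Its value at $w$ is the sum of $\prod_{B\in\pi/w}\sgn(w_B)$ over the $\pi\in\Pi(w)$ of this shape. Since $k$ is the sum of $e(B)$ over the pairs in $\pi/w$, this gives (\ref{Cdef}).

(b) We must show that $A_2(w,c;1)$ counts the $w$-stable partitions into pairs $\{i,\beta(i)\}$, where $\beta:c^{-1}(0)\to c^{-1}(1)$ is a bijection. For shift $0$, stability means $\beta w=w\beta$, and the claim is column orthogonality in the symmetric group. For shift $1$, stability means $(w\beta)^2=w^2$ on $c^{-1}(0)$. The claim then holds because $\sum_\lambda\omega^\lambda$ counts square roots.

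(c) The first assertion is clear. Only hooks contribute to (\ref{Adef}), so
$$A_d(w,c;z)=\sum_{j=0}^{m-1}(-1)^jz^{\lceil j/2\rceil}=\begin{cases}1&\text{if $m$ is odd,}\\ 1-z^{m/2}&\text{if $m$ is even.}\end{cases}$$
For each $e\mid dm$ there is one partition in $\Pi(w)$ with $e$ blocks. Its blocks are cycles of $w^e$, and they are balanced exactly when $\gcd(e,d)=1$. Let $m'$ be the largest divisor of $m$ prime to $d$. If $d$ is odd, the stated values contribute $1$ to (\ref{Cdef}) for $e=m'$, and $-z^{m'/2}=-z^{m/2}$ for $e=m'/2$ when $m$ is even. If $d$ is even, they contribute $1$ for $e=m'$ when $m$ is odd. There are no other contributions.
\end{proof}

For $d\geq3$ larger sets do occur. For example, if $c$ is a balanced $3$-coloring of the identity on six points, then $C_3(1,c;z)=(1+z)-4=z-3$.

\section{The groups and their characters}\label{groups}

We treat the linear and unitary groups together, and reduce the problem to a sum over certain characters of the full group.

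\subsection{The groups}

Let $q$ be any prime power, let $\eps=\pm1$, and put
$$Q=\eps q,\qquad G_n=\begin{cases}\GL(n,\FF_q)&\text{if }\eps=1,\\ \U(n,\FF_{q^2})&\text{if }\eps=-1.\end{cases}$$
Let $M=\bar\FF_q^\times$ and $M_e=\{a\in M\mid a^{Q^e}=a\}$, a cyclic group of order $q^e-\eps^e$. The determinant maps $G_n$ onto $M_1$. Throughout, $H$ is a subgroup of $G_n$ containing the kernel of the determinant, and $h=[G_n:H]$.

For a finite group $X$, write $\tau_X=\sum_{\chi\in\Irr(X)}\chi$. For $d\mid q-\eps$, let $\alpha$ be a character of $M_1$ of order $d$, and let $\tau_d$ be the sum of those $\chi\in\Irr(G_n)$ with $(\alpha\circ\det)\chi=\chi$. This does not depend on the choice of $\alpha$, and $\tau_1=\tau_{G_n}$. Let $\varphi$ be Euler's function.

\begin{lemma}\label{clifford}
For $g\in H$ and any central subgroup $Z$ of $H$,
$$\tau_H(g)=\frac1h\sum_{d\mid h}\varphi(d)\tau_d(g),\qquad \tau_{H/Z}(gZ)=\frac1{|Z|}\sum_{z\in Z}\tau_H(zg).$$
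\end{lemma}
\begin{proof}
The first sum is $\sum_\chi k_\chi\chi(g)$, where $k_\chi$ is the order of the stabilizer of $\chi$ in $\Irr(G_n/H)$. Since $G_n/H$ is cyclic, restrictions to $H$ are multiplicity free, and the characters above a given irreducible character of $H$ form one orbit of $\Irr(G_n/H)$, of size $h/k_\chi$. This proves the first formula. Averaging over $Z$ removes exactly the characters whose kernel does not contain $Z$, which proves the second.
\end{proof}

\subsection{Conjugacy classes}

Let $\deg a$ be the size of the orbit $[a]$ of $a\in M$ under $a\mapsto a^Q$. For $g\in G_n$, let $\bnu^{(a)}\in\cP$ be the Jordan type of $g$ at the eigenvalue $a$. This gives a bijection between the classes of $G_n$ and the functions $\bnu:M\to\cP$ with $\bnu^{(a^Q)}=\bnu^{(a)}$ and $\sum_a|\bnu^{(a)}|=n$; see \cite[IV.2]{Mac} and \cite{Wall}.

List the eigenvalues of $g$, with multiplicity, as $\ba=(a_1,\ldots,a_n)$, and let
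$$W(\ba)=\{w\in S_n\mid a_{w(i)}=a_i^Q\text{ for all }i\}.$$
This is a coset of the stabilizer of $\ba$ in $S_n$. For $w\in W(\ba)$, let $\rho(a)$ be the cycle type of $w^{\deg a}$ on $\{i\mid a_i=a\}$, and define
$$\cG_w(g)=\prod_{[a]}\cG^{\bnu^{(a)}}_{\rho(a)}\bigl(Q^{\deg a}\bigr).$$
If the eigenvalues are distinct, then $W(\ba)$ has one element and $\cG_w(g)=1$.

\subsection{Irreducible characters}

Let $L_e$ be the character group of $M_e$, with pairing $\langle\xi,a\rangle_e$. For $e\mid l$, embed $L_e$ in $L_l$ by means of the norm $a\mapsto a^{(Q^l-1)/(Q^e-1)}$. The union $L$ of these groups is isomorphic to $M$, and $L_e=\{\xi\in L\mid\xi^{Q^e}=\xi\}$. Define $[\xi]$ and $\deg\xi$ as for $M$. For $w\in W(\ba)$, put
$$L(w)=\{\theta\in L^n\mid\theta_{w(i)}^Q=\theta_i\text{ for all }i\},\qquad\theta(\ba)=\prod\langle\theta_i,a_i\rangle_l.$$
The product is over the cycles of $w$, where $l$ is the length of the cycle and $i$ is any of its points. Thus $L(w)$ is the character group of a maximal torus of type $w$.

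\begin{theorem}[Green, Lusztig--Srinivasan, Kawanaka]\label{characters}
The irreducible characters of $G_n$ are indexed by the functions $\blam:L\to\cP$ with $\blam^{(\xi^Q)}=\blam^{(\xi)}$ and $\sum_\xi|\blam^{(\xi)}|=n$. Their values are
$$\chi^{\blam}(g)=\frac{\eps^{\binom n2+n(\blam)}}{|W(\ba)|}\sum_{w\in W(\ba)}\sgn(w)\cG_w(g)\sum_{\theta\in L(w)}\omega^{\blam}(w,\theta)\,\theta(\ba),$$
where
$$n(\blam)=\sum_{\xi\in L}n(\blam^{(\xi)}),\qquad\omega^{\blam}(w,\theta)=\prod_{[\xi]}\omega^{\blam^{(\xi)}}\bigl(w^{\deg\xi}|_{\{i\,\mid\,\theta_i=\xi\}}\bigr).$$
\end{theorem}

This is the formula of \cite[Chapter IV]{Mac} for $\eps=1$, and of \cite{LS,Ka85} for $\eps=-1$; see also \cite{TV05}. Collecting the pairs $(w,\theta)$ into $S_n$-orbits gives its usual form as a combination of Deligne-Lusztig characters. At $g=1$ it reads
\begin{equation}\label{degrees}
\chi^{\blam}(1)=\prod_{i=1}^n(q^i-\eps^i)\prod_{[\xi]}\bigl|s_{\blam^{(\xi)}}(Q^{-\deg\xi},Q^{-2\deg\xi},\ldots)\bigr|.
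\end{equation}

Multiplying every $\theta_i$ by $\alpha\in L_1$ multiplies $\theta(\ba)$ by $\alpha(\det g)$. Hence $\chi^{\blam}$ occurs in $\tau_d$ if and only if $\blam$ is constant on the cosets of $\langle\alpha\rangle=\{\xi\mid\xi^d=1\}$. In particular $\tau_d=0$ unless $d\mid n$.

\section{Character sums}\label{charsums}

We now evaluate $\tau_H$, first in general and then as a product when $\gcd(n,h)\leq2$. The central quotients of $H$ are then covered by Lemma \ref{clifford}.

\subsection{Values of the full character sum}

Let $d\mid q-\eps$, and fix an isomorphism between the groups of $d$th roots of unity in $M$ and in $\mathbb{C}$. For $w\in W(\ba)$, let
$$\Pi_d(w,\ba)=\Bigl\{\pi\in\Pi(w)\ \Big|\ d\text{ divides }|B|\text{ and }\prod_{i\in B}a_i=1\text{ for every }B\in\pi\Bigr\}.$$
Let $B$ be a block of such a partition, and let $e=e(B)$. Choose $r_i\in M$, for $i\in B$, with $r_i^d=a_i$ and $\prod_{i\in B}r_i=1$. Then
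$$\zeta_i=r_i^{Q^e}/r_{w_B(i)}\qquad(i\in B)$$
are $d$th roots of unity with product $1$. The \emph{weight} of $B$ is
\begin{equation}\label{Kdef}
K_d(w,B)=\sum_cC_d(w_B,c;\eps^{de})\prod_{i\in B}\zeta_i^{c(i)},
\end{equation}
where $c$ runs over the $d$-colorings of $w_B$ modulo constants.

Another choice $\eta_ir_i$ of roots has $\eta_i^Q=\eta_i$ and $\prod\eta_i=1$. It multiplies the product in (\ref{Kdef}) by $\prod_i\eta_{w_B(i)}^{c(w_B(i))-c(i)}=1$, so the weight is well defined. It is a rational integer, because $C_d$ is invariant under multiplying $c$ by units. Apart from the sign $\eps^{de}$, it depends only on $w_B$ and the $\zeta_i$, which together form an element of the reflection group $G(d,d,|B|)$.

\begin{theorem}\label{main}
Let $q$ be any prime power, and let $g\in H$ have eigenvalues $\ba$. Then
$$\sum_{\chi\in\Irr(H)}\chi(g)=\frac1h\sum_{d\mid\gcd(n,h)}\varphi(d)\,\tau_d(g),$$
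where, for every $d\mid q-\eps$ and every $g\in G_n$,
\begin{equation}\label{mainformula}
\tau_d(g)=\frac{\eps^{\binom n2}}{|W(\ba)|}\sum_{w\in W(\ba)}\sgn(w)\,\cG_w(g)\sum_{\pi\in\Pi_d(w,\ba)}\ \prod_{B\in\pi/w}\bigl(q^{e(B)}-\eps^{e(B)}\bigr)K_d(w,B).
\end{equation}
\end{theorem}

Both the number of terms and the sizes of the weights are bounded in terms of $n$ alone.

\begin{proof}
By Lemma \ref{clifford}, only (\ref{mainformula}) needs proof. Take $\alpha(a)=a^{(Q-1)/d}$ for $a\in M_1$, so that $\langle\alpha,a\rangle_l=a^{(Q^l-1)/d}$ for $a\in M_l$. Fix $w\in W(\ba)$, and for $\theta\in L(w)$ put
$$m(\theta)=\sum_{\blam}\eps^{n(\blam)}\omega^{\blam}(w,\theta),$$
summed over the $\blam$ which are constant on cosets of $\langle\alpha\rangle$. By Theorem \ref{characters}, we must show that $\sum_\theta m(\theta)\theta(\ba)$ is the sum over $\pi$ in (\ref{mainformula}).

\smallskip
\emph{Step 1: the multiplicities.} Let $\pi_\theta\in\Pi(w)$ be the partition of $\{1,\ldots,n\}$ by the value of $\theta_i^d$. On any subset of a block we can write $\theta_i=\xi\alpha^{c_\theta(i)}$, and this determines $c_\theta$ on that subset up to a constant.

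To choose $\blam$ is to choose a partition $\lambda$ for each orbit $O$ on $L$ of the group generated by $\xi\mapsto\xi^Q$ and $\xi\mapsto\alpha\xi$. So $m(\theta)$ is a product over these orbits. An orbit containing no $\theta_i$ contributes $1$. The other orbits correspond to the blocks $B\in\pi_\theta/w$. For such a block, with $\xi$ as above, $e=e(B)$ is the degree of $\xi^d$, and so $|O|=de$. The condition $\theta_{w_B(i)}^{Q^e}=\theta_i$ says that $c_\theta$ is a $d$-coloring of $w_B$ whose shift $b$ satisfies
\begin{equation}\label{shift}
\xi^{Q^e-1}=\alpha^{-b}.
\end{equation}
If $b$ has order $f$, then $O$ is the disjoint union of the orbits $[\xi\alpha^j]$, $0\leq j<d/f$, each of size $ef$. Comparing with (\ref{Adef}), the factor belonging to $O$ is $A_d(w_B,c_\theta;\eps^{de})$.

A $w$-stable refinement of $\pi_\theta$ is the same as an element of $\Pi(w_B)$ for each $B\in\pi_\theta/w$. Expanding each factor by (\ref{Cdef}) therefore gives
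\begin{equation}\label{expand}
m(\theta)=\sum_{\substack{\pi\in\Pi(w)\\ \pi\text{ refines }\pi_\theta}}\ \prod_{B\in\pi/w}C_d\bigl(w_B,c_\theta|_B;\eps^{de(B)}\bigr).
\end{equation}
Only partitions whose block sizes are divisible by $d$ contribute.

\smallskip
\emph{Step 2: the sum over $\theta$.} Multiply (\ref{expand}) by $\theta(\ba)$ and interchange the sums. For fixed $\pi$, we are summing over the $\theta\in L(w)$ with $\theta_i^d$ constant on each block. Such a $\theta$ is determined by its restrictions to the blocks in $\pi/w$, and these can be chosen independently. So the sum is a product over $B\in\pi/w$.

Fix $B$, and write $e=e(B)$ and $v=w_B$. The possible restrictions are $\theta_i=\xi\alpha^{c(i)}$, where $c$ runs over representatives of the $d$-colorings of $v$ modulo constants, and $\xi$ runs over the solutions of (\ref{shift}). These solutions form a coset of $L_e$, since $L$ is divisible. The orbit of $B$ contributes to $\theta(\ba)$ the factor
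$$\theta_B(\ba)=\prod\langle\theta_i,a_i\rangle_{el},$$
taken over the cycles of $v$, where $l$ is the length of the cycle. Multiplying $\xi$ by $\xi'\in L_e$ multiplies this by $\langle\xi',\prod_{i\in B}a_i\rangle_e$. Hence the sum over $\xi$ vanishes unless $\prod_{i\in B}a_i=1$. In that case it is $(q^e-\eps^e)\theta_B(\ba)$, computed with any one solution $\xi$.

\smallskip
\emph{Step 3: the root of unity.} It remains to show that $\theta_B(\ba)=\prod_{i\in B}\zeta_i^{c(i)}$. The group $Y=\{y\in M^B\mid\prod y_i=1\}$ is divisible. Define $\Phi:Y\to Y$ by $\Phi(y)_i=y_{v^{-1}(i)}^{Q^e}$, so that $\Phi$ fixes $\ba|_B$. Choose $k\geq1$ with $v^k=1$, and put $R=Q^{ek}$. Then $\Phi^k(y)=y^R$.

Choose $u\in Y$ with $u^{R-1}=\ba|_B$, and let $y=\Phi(u)/u$. Then $y^{R-1}=1$, so each $y_i$ lies in $M_{ek}$, and
$$\ba|_B=y\,\Phi(y)\cdots\Phi^{k-1}(y).$$
If $i$ lies on a cycle of $v$ of length $l$, this says that $a_i$ is the norm from $M_{ek}$ to $M_{el}$ of $\prod_{j=0}^{l-1}y_{v^{-j}(i)}^{Q^{ej}}$. Since $\theta_i^{Q^{ej}}=\theta_{v^{-j}(i)}$ and $\prod y_i=1$, we obtain
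$$\theta_B(\ba)=\prod_{i\in B}\langle\theta_i,y_i\rangle_{ek}=\prod_{i\in B}\langle\alpha,y_i\rangle_{ek}^{c(i)}=\prod_{i\in B}y_i^{c(i)(R-1)/d}.$$
In the definition of the weight we may take $r=u^{(R-1)/d}$, and then $\zeta_i=y_{v(i)}^{(R-1)/d}$. Thus $\theta_B(\ba)=\prod\zeta_i^{c(v(i))}$. This equals $\prod\zeta_i^{c(i)}$, because $c\circ v-c$ is constant and $\prod\zeta_i=1$.
\end{proof}

\subsection{Product formulas}

Let $g\in G_n$ have Jordan types $\bnu$. Put $\lambda=\bnu^{(1)}$. Put $\kappa=\bnu^{(-1)}$ if $q$ is odd, and $\kappa=\emptyset$ if $q$ is even. Consider the conditions

\smallskip
\noindent (i) $\bnu^{(a)}=\bnu^{(a^{-1})}$ for every $a\in M$;

\noindent (ii) $\lambda\in\cP^+$ and $\kappa\in\cP^-$.

\smallskip
\noindent Suppose that they hold. Let $O$ run over the orbits on $M\setminus\{\pm1\}$ of the group generated by $a\mapsto a^Q$ and $a\mapsto a^{-1}$. For $a\in O$, define $k$, $\sigma=\pm1$ and $\nu$ by
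$$|O|=2k,\qquad a^{Q^k}=a^\sigma,\qquad\nu=\bnu^{(a)},$$
and let
\begin{align*}
E(g)={}&q^{n(\lambda)+(|\lambda|+o(\lambda))/2}c_\lambda(1/Q)\cdot q^{n(\kappa)+(|\kappa|-o(\kappa))/2}c_\kappa(1/Q)\\
&\cdot\prod_Oq^{k(|\nu|+2n(\nu))}\,b^\sigma_\nu(Q^{-k}).
\end{align*}
When $q$ is odd, let $\eta(g)=1$ or $-1$ according as
$$(-1)^{(n-|\lambda|)/2}\prod_{a_i\neq1}(1-a_i)$$
is a square or a nonsquare in $\FF_q^\times$.

\begin{theorem}\label{product}
Let $q$ be any prime power, let $\gcd(n,h)\leq2$, and let $g\in H$. Then $\tau_H(g)=0$ unless {\rm(i)} and {\rm(ii)} hold. When they hold,
$$\sum_{\chi\in\Irr(H)}\chi(g)=\frac{E(g)}h\cdot\begin{cases}1+\eta(g)q^{-o(\lambda)/2}&\text{if $\gcd(n,h)=2$ and every $m_i(\lambda)$ is even,}\\ 1&\text{otherwise.}\end{cases}$$
\end{theorem}
\begin{proof}
Write $\tilde\tau_d=\eps^{\binom n2}\tau_d$ on $G_n$. We first show that $\tau_1=E$ on the classes satisfying (i) and (ii), and $\tau_1=0$ elsewhere.

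Take a set of variables $X_a$ for each orbit $[a]$, and put
$$\tilde P_g=\prod_{[a]}Q^{-n(\bnu^{(a)})\deg a}P_{\bnu^{(a)}}(X_a;Q^{-\deg a}),\qquad p_l[a]=p_{l/\deg a}(X_a)\quad(a\in M_l).$$
Let $\mathcal{T}=\sum\tilde\tau_1(g)\tilde P_g$, summed over the classes of all $G_n$, $n\geq0$. By (\ref{green}), the sum of $\cG_w(g)\tilde P_g$ over the classes with eigenvalues $\ba$ is the product of $p_l[a_i]$ over the cycles of $w$. A multiset of eigenvalues has $n!/|W(\ba)|$ orderings. So (\ref{mainformula}) makes $\mathcal{T}$ an exponential generating function for the triples $(w,\ba,\pi)$, with a weight which is multiplicative over the orbits of blocks. Hence $\log\mathcal{T}$ is the generating function for the triples with a single orbit of blocks.

By Lemma \ref{cumulants}(a), $K_1=1$ for a singleton, $K_1=\eps^{e(B)}\sgn(w_B)$ for a pair, and $K_1=0$ otherwise. An orbit of $e$ singletons is an $e$-cycle with eigenvalue $1$. An orbit of $e$ pairs consists of either two matched $e$-cycles or one $2e$-cycle, and each kind can be placed on $2e$ points in $(2e)!/2e$ ways. Therefore
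\begin{align}\label{logT}
\log\mathcal{T}={}&\sum_{e\geq1}\frac{(-1)^{e-1}}e(q^e-\eps^e)p_e[1]\notag\\
&+\sum_{e\geq1}\frac{Q^e-1}{2e}\Bigl(\sum_{a^{Q^e}=a}p_e[a]\,p_e[a^{-1}]+\sum_{a^{Q^e}=a^{-1}}p_{2e}[a]\Bigr).
\end{align}

We separate the terms according to $a$. Those with $a=1$ exponentiate to the right side of (\ref{HLa}), with $t=1/Q$ and $x=\eps X_1$. If $q$ is odd, those with $a=-1$ give the right side of (\ref{HLb}) with $t=1/Q$. For an orbit $O$, put $t=Q^{-k}$. If $\sigma=1$, its terms add up to
$$\sum_{j\geq1}\frac{t^{-j}-1}j\,p_j(X_a)p_j(X_{a^{-1}}),$$
the logarithm of the right side of (\ref{HLd}). If $\sigma=-1$, they add up to
$$\sum_{j\geq1}\frac{t^{-2j}-1}{2j}\,p_j(X_a)^2+\sum_{j\text{ odd}}\frac{t^{-j}-1}j\,p_j(X_a),$$
the logarithm of the right side of (\ref{HLe}).

Now take the coefficient of $\tilde P_g$. It vanishes unless (i) and (ii) hold, and otherwise equals $\eps^NE(g)$, where
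$$N=|\lambda|+n(\lambda)+\frac{|\lambda|+o(\lambda)}2+n(\kappa)+\frac{|\kappa|-o(\kappa)}2+\sum_Ok|\nu|.$$
Since $|\lambda|\equiv o(\lambda)$, (\ref{parity}) gives
$$N\equiv\lfloor|\lambda|/2\rfloor+|\kappa|/2+\sum_Ok|\nu|=\lfloor n/2\rfloor\equiv\binom n2\pmod 2.$$
So $\tau_1(g)=E(g)$, which settles the case $\gcd(n,h)=1$.

It remains to find $\tau_2$, with $q$ odd. By Lemma \ref{cumulants}(b), only pairs have nonzero weight. Thus for $d=1,2$ no block mixes the eigenvalue $1$ with another eigenvalue. Writing $g=g_1\oplus g'$, with $g_1$ unipotent and $g'-1$ invertible, we get $\tilde\tau_d(g)=\tilde\tau_d(g_1)\tilde\tau_d(g')$.

A pair with eigenvalues $1,1$ has $K_2=1$. The argument for (\ref{logT}), restricted to unipotent classes, then gives
$$\sum_{g_1}\tilde\tau_2(g_1)\tilde P_{g_1}=\exp\sum_{e\geq1}\frac{q^e-\eps^e}{2e}(p_e^2-p_{2e})=\prod_{i<j}\frac{1-\eps x_ix_j}{1-\eps Qx_ix_j}.$$
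By (\ref{HLc}), $\tilde\tau_2(g_1)=0$ unless every $m_i(\lambda)$ is even. In that case $n(\lambda)\equiv|\lambda|/2\pmod2$, and
$$\tilde\tau_2(g_1)=q^{|\lambda|/2}Q^{n(\lambda)}c_\lambda(1/Q)=q^{-o(\lambda)/2}\tilde\tau_1(g_1).$$

For $g'$, the same partitions into pairs occur for $d=1$ and $d=2$, and we compare their weights. Let $B$ be a pair with eigenvalues $a,a^{-1}$, let $e=e(B)$, and choose $r$ with $r^2=a$. By definition $K_2=\pm1$ is given by $r^{Q^e}=K_2\,r^{\sgn(w_B)}$, while $K_1=\eps^e\sgn(w_B)$. So $r^{q^e}=K_2\,r^{K_1}$, and the nonzero element $y=r-r^{-1}$ satisfies $y^{q^e-1}=K_2/K_1$. In other words, $K_2/K_1$ is the quadratic character of the norm from $\FF_{q^e}$ to $\FF_q$ of
$$y^2=-(1-a)(1-a^{-1}).$$
This norm is the product of the corresponding quantities over the $e$ blocks in the orbit of $B$. So the product of $K_2/K_1$ over $\pi/w$ is $\eta(g')$ for every $w$ and $\pi$. Hence $\tilde\tau_2(g')=\eta(g')\tilde\tau_1(g')$, both sides being $0$ if (i) or (ii) fails for $g'$. The theorem now follows from $\tau_H=(\tau_1+\tau_2)/h$.
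\end{proof}

\subsection{Character degree sums}

At the identity, the orbits found in Step 1 of the proof of Theorem \ref{main} give a generating function for every $d$. For $e\geq1$ and $f\mid d$, let
$$N_d(e,f)=\frac1{de}\sum_{j\mid e}\mu(j)\,(q^{e/j}-\eps^{e/j})\,\bigl|\{b\in\ZZ/d\ZZ\mid jb\text{ has order }f\}\bigr|.$$

\begin{corollary}\label{degreesum}
The sum of the irreducible character degrees of $H$ is
$$\frac1h\prod_{i=1}^n(q^i-\eps^i)\sum_{d\mid\gcd(n,h)}\varphi(d)\,u_d,$$
where $u_d$ is the coefficient of $x^{n/d}$ in
$$\prod_{e\geq1}\prod_{f\mid d}\Bigl(\sum_{\lambda\in\cP}x^{e|\lambda|}\bigl|s_\lambda(Q^{-ef},Q^{-2ef},\ldots)\bigr|^{d/f}\Bigr)^{N_d(e,f)}.$$
\end{corollary}
\begin{proof}
By (\ref{degrees}), it suffices to show that $N_d(e,f)$ is the number of orbits in Step 1 with invariants $e$ and $f$. These correspond, by $\beta=\xi^d$, to the orbits $[\beta]$ of size $e$ for which $\beta^{(Q^e-1)/d}$ has order $f$. For $j\mid e$, the map $\beta\mapsto\beta^{(Q^{e/j}-1)/d}$ sends $L_{e/j}$ onto $\langle\alpha\rangle$, and its $j$th power is $\beta\mapsto\beta^{(Q^e-1)/d}$. M\"obius inversion gives the count.
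\end{proof}

For $\SU(3,\FF_4)$, we have $\tau_1(1)=108$ and $\tau_3(1)=81(\frac1{27}+\frac29)=21$, so the degree sum is $(108+2\cdot21)/3=50$. Indeed, the degrees are $1$ (four times), $2$, $3$ (eight times), $6$ (twice) and $8$.

\section{Probabilities and the limits of product formulas}\label{probs}

The trivial character occurs once in $\tau_H$, so $\tau_H/|H|$ has total mass $1$. For $H=G_n$ it is the distribution of $u\,{}^tu^{-1}$, with $u$ uniformly distributed \cite{Gow,TV05}. Theorem \ref{product} therefore extends the probabilistic form of the result of \cite{TV} to even $q$.

\begin{corollary}
Let $q$ be any prime power, and let $u$ be a uniformly random element of $U=\U(n,\FF_{q^2})$. The probability that $u\,{}^tu^{-1}$ is conjugate to $g$ is $E(g)/|C_U(g)|$ if {\rm(i)} and {\rm(ii)} hold, and $0$ otherwise.
\end{corollary}

We now determine all $H$ for which $\tau_H/|H|$ is a probability distribution. The answer has no exceptions. It parallels Caselli's theorem \cite{Ca} that the degree sum of the reflection group $G(r,p,n)$ equals its number of symmetric matrices exactly when $\gcd(p,n)\leq2$.

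\begin{theorem}\label{sign}
We have $\sum_{\chi\in\Irr(H)}\chi(g)\geq0$ for all $g\in H$ if and only if $\gcd(n,h)\leq2$.
\end{theorem}
\begin{proof}
If $\gcd(n,h)\leq2$, apply Theorem \ref{product} and note that $E(g)>0$. Suppose $D=\gcd(n,h)\geq3$.

Call an integer $l$ \emph{admissible} if its odd prime factors divide $D$ and its $2$-part divides $\mathrm{lcm}(2,D)$. By Lemma \ref{cumulants}(c), a cycle of length $l$ has $C_d\neq0$ for some $d\mid D$ and some coloring if and only if $l$ is admissible; in that case $d=\gcd(l,D)$ will do. Let $n/e$ be the largest admissible divisor of $n$. It is a multiple of every admissible divisor of $n$, and in particular of $D$.

For $k\mid n$, let $T_k=\{y^{Q^k-1}\mid y\in M_n\}$, the kernel of the norm $M_n\to M_k$. Let $a\in T_e$ have degree $n$, and let $g_a\in G_n$ have eigenvalues $a,a^Q,\ldots,a^{Q^{n-1}}$. Then $\det g_a=1$, so $g_a\in H$. The set $W(\ba)$ consists of one $n$-cycle $w$. The partition in $\Pi(w)$ with $k$ blocks has all block products equal to $1$ exactly when $a\in T_k$.

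For this partition and $d\mid\gcd(D,n/k)$, there is one balanced coloring modulo constants for each unit shift $b$. Let $C_{d,k}$ be their common value of $C_d$ at $z=\eps^{dk}$. By Step 3 and (\ref{shift}), the root of unity attached to this coloring in (\ref{Kdef}) is
$$\langle\xi,a\rangle_n=\langle\alpha,y\rangle_n^{-b},\qquad\text{where }a=y^{Q^k-1}.$$
Summing over $b$ gives $\psi_{d,k}(a)$, where $\psi_{d,k}$ is the sum of the characters of order $d$ of the cyclic group $T_k$. So, with $\delta=(-1)^{n-1}\eps^{\binom n2}$, Theorem \ref{main} becomes
\begin{equation}\label{cyclic}
\tau_H(g_a)=\frac\delta h\sum_{\substack{e\mid k\mid n\\ a\in T_k}}(q^k-\eps^k)\sum_{d\mid\gcd(D,n/k)}\varphi(d)\,C_{d,k}\,\psi_{d,k}(a).
\end{equation}

Regard the term $k=e$ as a real function on all of $T_e$. Some $C_{d,e}$ is nonzero, and $C_{1,e}=0$ since $n/e\geq3$. So this function is nonzero and has mean zero, and it takes a negative value. If $\gamma$ generates $T_e$, the value at $\gamma^j$ depends only on $\gcd(j,D)$. Hence it is negative at $a=\gamma^j$ for some $j\mid D$.

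Assume for now that $(Q,n)\neq(-2,3)$, and note that $Q\neq2$ as $D\mid Q-1$. By Zsigmondy's theorem \cite{Zs}, there is a prime $\varpi$ modulo which $Q$ has order $n$. It exceeds $n$ and divides $|T_e|$. So for every $j\mid D$ it divides the order of $\gamma^j$, and $\deg\gamma^j=n$.

If $\gamma^j\in T_k$ with $k>e$, then $[T_e:T_k]=|Q^k-1|/|Q^e-1|$ divides $j$, and hence divides $q-\eps$. This index exceeds $q-\eps$ if $\eps=1$, or $e\geq2$, or $k\geq4$. Otherwise it is $q-1$ or $q^2-q+1$, and it divides $q+1$ only for
$$e=1,\qquad(Q,k)\in\{(-3,2),(-2,2),(-2,3)\}.$$
Outside these cases (\ref{cyclic}) has only the term $k=e$, and we are done. In the remaining cases $n$ itself is admissible.

If $Q=-3$, then $n=D=h=4$ and $\delta=-1$. For $a$ of order $5$, (\ref{cyclic}) gives
$$\tau_H(g_a)=-\tfrac14\bigl(4\cdot2\cdot2+8(-1+1)\bigr)=-4.$$

If $Q=-2$, then $D=h=3$ and $n$ is $3^i$ or $2\cdot3^i$. By Lemma \ref{cumulants}(c), $C_{3,k}=1$ whenever $3\mid n/k$. Suppose $\delta=1$, and take $a=\gamma$. It lies only in $T_1$ and, for even $n$, in $T_2=T_1$. For these $k$ we have $C_{1,k}=0$ and $\psi_{3,k}(a)=-1$, so $\tau_H(g_a)<0$. Suppose $\delta=-1$. Then $n$ is odd, and we take $a$ of order $\varpi$. It lies in $T_k$ exactly for $k<n$. For these $k$ we have $C_{1,k}=0$ and $\psi_{3,k}(a)=2$, so again $\tau_H(g_a)<0$.

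Finally let $(Q,n)=(-2,3)$, and let $g$ be a scalar matrix of order $3$. Then $\tau_1(g)=0$ by (i). In (\ref{mainformula}) with $d=3$, the identity has $\cG_w(g)=-3$ and $K_3=2$. The two $3$-cycles have $\cG_w(g)=-9$ and $K_3=-1$, and transpositions have no balanced coloring. Thus $\tau_3(g)=-\frac16\cdot3\cdot(-6+18)=-6$, and $\tau_H(g)=-4$.
\end{proof}

One might still hope for a product formula with signs when $\gcd(n,h)\geq3$. Our last result gives an obstruction. We use the theorem of Hulett, Will and Woeginger \cite{HWW} that the following problem is NP-hard: given distinct positive integers $b_1,\ldots,b_{3m}$ with sum $mb$, written in unary, decide whether they can be divided into triples of sum $b$.

\begin{theorem}\label{hard}
It is NP-hard, under polynomial-time Turing reductions, to compute the sum of the irreducible characters of $\SU(n,\FF_{q^2})$ at a diagonal matrix $g$. Here the input consists of $g$ and a defining polynomial for $\FF_{q^2}$, and $q$ may be taken to be even.
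\end{theorem}
\begin{proof}
Given $b_1,\ldots,b_n$ as above, with $n=3m$, let $j$ be least with $3^j>\max(3mb,6n^2)$, and let $q=2^{3^j}$. Since $2$ is a primitive root modulo $3^{j+1}$, we have $3^{j+1}\mid q+1$ and
$$\FF_{q^2}=\FF_2[X]/(X^{2\cdot3^j}+X^{3^j}+1),$$
in which $X$ has order $3^{j+1}$. Put $a_i=X^{3(3b_i-b)}$. These are distinct cubes in $M_1$ with product $1$, and three of them have product $1$ exactly when the corresponding $b_i$ have sum $b$. The element $g=\mathrm{diag}(a_1,\ldots,a_n)$ of $H=\SU(n,\FF_{q^2})$ can be constructed in polynomial time. Let $R$ be the number of divisions of the $b_i$ into triples of sum $b$.

Apply Theorem \ref{main}. Here $W(\ba)=\{1\}$, and only odd $d$ occur. For $d=3$ every $\zeta_i$ equals $1$, so a triple has weight $K_3=2$. The partitions into triples therefore contribute $(-1)^{\binom n2}2^{m+1}(q+1)^mR$ to $(q+1)\tau_H(g)$.

Every other term with $d\geq3$ has at most $m-1$ blocks. On a set of size $l$ we have $|A_d|\leq((l/d)!)^d\leq l!$, so $|C_d|\leq l^{3l}$ by (\ref{Cexplicit}), and $|K_d|\leq n^{4l}$. There are at most $n^n$ set partitions, and $\sum_d\varphi(d)\leq n$. Hence
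$$\Bigl|(q+1)\tau_H(g)-\tau_1(g)-(-1)^{\binom n2}2^{m+1}(q+1)^mR\Bigr|\leq n^{5n+1}(q+1)^{m-1}.$$
Theorem \ref{product} computes $\tau_1(g)$ in polynomial time, and $q>n^{5n+1}$. So $R$ is recovered from $\tau_H(g)$ by rounding to the nearest integer.
\end{proof}

\end{document}
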